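\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of Stoll's uniform bound]%
      {A short proof of Stoll's uniform bound\\
       for rational points on hyperelliptic curves}
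\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give an elementary proof of Stoll's theorem that the number of rational
  points on a hyperelliptic curve of genus~$g$ and Mordell-Weil rank
  $r \le g-3$ is bounded in terms of $g$, $r$ and the degree of the ground
  field. We recover the underlying $p$-adic theorem in full, with smaller
  constants; over~$\Q$ the bound is $8rg + 24g - 6$.

  The proof needs no model of the curve, no abelian logarithm and no
  uniformization of the Jacobian. Its main step is a form of Abel's theorem
  on $p$-adic disks and annuli, which follows in a few lines from the
  residue theorem.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Faltings~\cite{Faltings} proved that $C(K)$ is finite when $C$ is a curve of
genus $g \ge 2$ over a number field~$K$, and Mazur~\cite[page~223]{Mazur}
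asked for a bound on its size in terms of $g$, $K$ and the Mordell-Weil
rank~$r$ of the Jacobian~$J$. Stoll~\cite{Stoll} found such a bound for
hyperelliptic curves with $r \le g-3$. His method was extended to all curves
with $r \le g-3$ by Katz, Rabinoff and Zureick-Brown~\cite{KRZB}, whose bound
over~$\Q$ is quadratic in~$g$, and it was adapted to superelliptic curves by
Kantor~\cite{Kantor}. Mazur's question has since been answered in general by
Dimitrov, Gao and Habegger~\cite{DGH}, and K\"uhne~\cite{Kuehne} completed the
proof of the uniform Mordell-Lang conjecture for curves. These last two works
rest on the theory of heights in families and give bounds that are
exponential in~$r$.

The main result of Stoll's paper is local. Let $k$ be a $p$-adic field, $p$
odd, with ramification index~$e$ and with $q$ elements in its residue field.
By~\cite[Theorem~8.1]{Stoll}, the number of $k$-points of a hyperelliptic
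curve that lie in a subgroup of~$J(k)$ of rank $r \le g-3$ is bounded in terms
of $k$, $g$ and~$r$. For $p > e+1$ the bound is
\begin{equation} \label{E:Stoll}
  \bigl(2 + 5q + 4\mu(r+2)\bigr)(g-1) + \max\{3q - 4\mu,\ 4\mu(r+1) - 3q\},
  \qquad \mu = \frac{p-1}{p-e-1} \,.
\end{equation}

Let us recall what goes into the proof. The method of Chabauty and
Coleman~\cite{Chabauty,Coleman85} uses the $p$-adic logarithm of~$J$ to
produce abelian integrals that vanish at the points to be counted. Stoll
covers $C(k)$ by a bounded number of disks and annuli and counts zeros on
each of them. This takes three substantial steps. The covering comes from an
analysis of the minimal regular model. The annuli are then made explicit by
classifying analytic involutions. Finally, the abelian integral on an annulus
has to be compared with the primitive obtained by termwise integration, from
which it can differ; the comparison~\cite[Proposition~7.3]{Stoll} depends on
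the rigid analytic uniformization of~$J$ from~\cite{BL}. The explicit
bound~\eqref{E:Stoll} also uses the Clifford-type inequality of~\cite{KZB}.
The proofs in~\cite{KRZB} and~\cite{Kantor} keep both Stoll's covering and the
comparison of integrals.

The purpose of this note is to show that none of this is needed. We prove the
following statements.

\begin{theorem}[Theorem~\ref{T:local}] \label{T:intro}
  Let $k$ be as above, let $C \colon y^2 = f(x)$ be a hyperelliptic curve of
  genus~$g$ over~$k$, let $P_0 \in C(k)$, and let $\Gamma \subset J(k)$ be a
  subgroup of rank $r \le g-3$. The number of $P \in C(k)$ with
  $[P - P_0] \in \Gamma$ is bounded in terms of $k$, $g$ and~$r$.
  For $p > e+1$ it is at most
  \[ 4g\bigl(q + 1 + \mu(r+1)\bigr) - 2(\mu+1) \,, \]
  and this number is always smaller than~\eqref{E:Stoll}.
\end{theorem}

\begin{theorem}[Theorem~\ref{T:global} for $K = \Q$]
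  A hyperelliptic curve over~$\Q$ of genus~$g$ and Mordell-Weil rank
  $r \le g-3$ has at most $8rg + 24g - 6$ rational points.
\end{theorem}

The idea is to work with termwise primitives only. The hypothesis on the rank
says that many divisors supported on our points are principal. So it is enough
to know that termwise primitives sum to zero over principal divisors. This is
the easy half of Abel's theorem, and it holds on disks and annuli under a
condition on winding numbers. The proof of Theorem~\ref{T:intro} then runs as
follows.
\begin{enumerate}[1.]\addtolength{\itemsep}{1mm}
  \item From the position of the branch points in~$\PP^1$ we read off a
        covering of~$C(k)$ by at most $4gq$ disks and $4g-2$ explicit annuli
        (Proposition~\ref{P:cover}).
  \item We deduce Abel's theorem on disks and annuli from the residue theorem
        (Proposition~\ref{P:Abel}).
  \item Linear algebra yields a nonconstant primitive that vanishes at our
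        points, one for all the disks together and one for each annulus
        (Corollary~\ref{C:vanish}).
  \item We count its zeros with the Newton polygon (Lemma~\ref{L:zeros}).
\end{enumerate}

Section~\ref{S:notation} collects the facts on Laurent series that we use.
Step~1 occupies Sections \ref{S:tree} and~\ref{S:cover}; the attention paid to
parities there serves only to obtain the explicit constants. Steps 2 and~3 are
in Section~\ref{S:Abel}, which can be read directly after
Section~\ref{S:notation}. We prove the local theorem in Section~\ref{S:main}
and apply it to rational points in Section~\ref{S:ratpts}. The two other
topics of~\cite{Stoll}, the Zilber-Pink conjecture and the density of curves
with a single rational point, are not treated here.

\subsection*{Attributions}

The strategy of using annuli as well as disks is Stoll's. So are the
parameterizations in Lemma~\ref{L:lift}, the use of consecutive monomials in
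Section~\ref{S:main}, and in essence the estimate of Lemma~\ref{L:zeros},
which for disks goes back to Coleman~\cite{Coleman85}; we reprove what we
need. That the covering could be built on~$\PP^1$ is suggested, without
details or constants, in~\cite[Remark~8.3(ii)]{Stoll}, and Katz and
Kaya~\cite{KK} construct related coverings in order to compute integrals.
Proving Abel's theorem by residues is classical. Coleman~\cite{Coleman89}
used $p$-adic residues to prove reciprocity laws, and the auxiliary polynomial
in our proof is a device familiar from Runge approximation. As far as we know,
the new points are the direct proof of Proposition~\ref{P:Abel}, its use in
place of the abelian integral, and the count in Sections \ref{S:tree}
and~\ref{S:cover}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Notation} \label{S:notation}

The prime $p$ is odd, and $k \subset \C_p$ is a finite extension of~$\Q_p$
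with ring of integers~$\calO$, uniformizer~$\varpi$ and residue field of
size~$q$. The valuation~$v$ on~$\C_p$ is normalized by $v(\varpi) = 1$, so
that $v(p) = e$. The rank of an abelian group~$M$ is $\dim_\Q M \otimes \Q$.
We fix a hyperelliptic curve $C \colon y^2 = f(x)$ of genus $g \ge 3$
over~$k$, with double cover $\pi \colon C \to \PP^1$ and set of branch points
$\Theta \subset \PP^1(\C_p)$; thus $\#\Theta = 2g+2$. Functions and
differentials on~$C$ may have coefficients in~$\C_p$. The space~$\Omega$ of
regular differentials has the basis $x^j\,dx/y$, $0 \le j < g$.

We put
\[ D_0 = \{z \in \C_p : v(z) > 0\} \qquad\text{and}\qquad
   A_n = \{z \in \C_p : 0 < v(z) < n\} \quad (n = 1, 2, \ldots) \,. \]
An \emph{analytic function} on a disk or annulus centered at~$0$ is a power
series or Laurent series, respectively, that converges there. For such a
function $\phi = \sum a_i z^i \neq 0$ and a finite value~$t$ taken by~$v(z)$
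on its domain, let
\[ v_t(\phi) = \min_i \bigl(v(a_i) + it\bigr) \,. \]
The exponents~$i$ that attain the minimum are \emph{dominant at~$t$}. We use
the basic theory of Newton polygons in the following form; see for
example~\cite[Chapter~6]{Robert}. Zeros are counted with multiplicity.
\begin{itemize}\addtolength{\itemsep}{1mm}
  \item[(N1)] The map $v_t$ is a valuation. The largest dominant exponent
        at~$t$ is additive in products, and so is the smallest.
  \item[(N2)] The number of zeros of~$\phi$ with $t \le v(z) \le t'$ is the
        largest dominant exponent at~$t$ minus the smallest one at~$t'$. For a
        power series, the number of zeros with $v(z) \ge t$ is the largest
        dominant exponent at~$t$.
\end{itemize}
We write $h \approx 1$ if $v_t(h-1) > 0$ for all~$t$ as above. Multiplication
by such an~$h$ does not change dominant exponents. Since $p$ is odd, the
binomial series gives functions $h^{-1} \approx 1$ and $h^{1/2} \approx 1$.
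By~(N2), an analytic function without zeros on an annulus has the form
$c z^s h$ with $c$ constant, $s \in \Z$ and $h \approx 1$.

\begin{definition}
  A \emph{disk in~$C$} is an analytic open subset of~$C$ together with an
  isomorphism~$z$ onto~$D_0$ that is defined over~$k$. An \emph{annulus
  in~$C$} is defined in the same way, with some~$A_n$ in place of~$D_0$.
\end{definition}

We regard these as subsets of~$C(\C_p)$. At a $k$-point we have $z \in k$, and
hence $v(z) \ge 1$ on a disk and $1 \le v(z) \le n-1$ on an annulus.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Combinatorics of the branch points} \label{S:tree}

We organize the disks in~$\PP^1$ by means of the tree of~$\PGL_2(k)$,
see~\cite[Chapter~II, \S1]{Serre}. Its vertices are the classes~$[x]$ of
coordinates on~$\PP^1_k$ modulo $\PGL_2(\calO)$. In a suitable coordinate, any
path of length~$n$ reads $[x], [x/\varpi], \ldots, [x/\varpi^n]$. We identify
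the oriented edge from $[x]$ to~$[x/\varpi]$ with the disk
$D = \{v(x) > 0\} \subset \PP^1(\C_p)$. The reverse edge is then
$\bar{D} = \{v(x) < 1\}$, which includes~$\infty$. The edges starting at~$[x]$
are the $q+1$ residue classes that meet~$\PP^1(k)$, and the $q$ edges that
continue an edge~$D$ are disjoint subdisks of~$D$ that cover its $k$-points.
By induction, \emph{the edges leaving a finite nonempty subtree are pairwise
disjoint and cover~$\PP^1(k)$}.

For each coordinate~$x$, the curve has an equation $y^2 = f(x)$, with
$f \in k[x]$ squarefree and unique up to a factor in~$k^{\times 2}$. The group
$\GL_2(\calO)$ preserves the content of a binary form of degree $2g+2$, so the
parity of~$v_0(f)$ depends only on~$[x]$. We call the vertex \emph{even} or
\emph{odd} accordingly. The \emph{weight} of the edge $D = \{v(x) > 0\}$ is
\[ \sigma(D) = \sum_{\theta \in \Theta \cap D} \min\{1, v(x(\theta))\}
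             = v_1(f) - v_0(f) \,, \]
where the second equality is seen by factoring~$f$. The summands do not depend
on the coordinate chosen for the edge, since any other one is $(ax+b)/(cx+d)$
with $a, d \in \calO^\times$, $b \in \varpi\calO$ and $c \in \calO$. The second
expression shows that $\sigma(D)$ is an integer, which is odd exactly when the
endpoints of~$D$ have different parities. The first one shows that
\begin{equation} \label{E:weight}
  \sigma(D) \le \#(\Theta \cap D) \qquad\text{and}\qquad
  \sigma(D) + \sigma(\bar{D}) = 2g+2 \,.
\end{equation}

Each edge leaving a sufficiently large ball in the tree contains at most one
branch point. We can therefore fix a \emph{minimal} finite nonempty
subtree~$T$ such that all edges leaving~$T$ have weight at most~$1$. For a
vertex~$\zeta$ of~$T$, let $\deg \zeta$ be its degree in~$T$, and set
\[ m(\zeta) = 2g + 2 - \sum_D \sigma(D) \qquad\text{and}\qquad
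   \chi(\zeta) = m(\zeta) + \deg \zeta - 2 \,, \]
where $D$ runs through the edges of~$T$ starting at~$\zeta$.
By~\eqref{E:weight}, at most $m(\zeta)$ branch points lie outside these~$D$;
in particular, $m(\zeta) \ge 0$. We call $\zeta$ a \emph{node} if
$\chi(\zeta) > 0$. A \emph{chain} is a path of length at least~$2$ in~$T$
whose endpoints are nodes and whose interior vertices are not.

\begin{proposition} \label{P:tree} \strut
  \begin{enumerate}[\upshape (1)]\addtolength{\itemsep}{1mm}
    \item We have $\chi \ge 0$ and $\sum_\zeta \chi(\zeta) = 2g$.
    \item There are at most $2g-1$ chains, and every vertex of~$T$ is a node or
          an interior vertex of a chain.
    \item For a chain $[x], \ldots, [x/\varpi^n]$, the set $\{0 < v(x) < n\}$
          contains every edge leaving~$T$ at an interior vertex of the chain,
          and it contains no branch point. The number~$s$ of branch points with
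          $v(x) > 0$ satisfies $2 \le s \le 2g$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  The tree~$T$ has one more vertex than it has unoriented edges. This gives
  $\sum (\deg\zeta - 2) = -2$ and, by~\eqref{E:weight},
  $\sum m(\zeta) = 2g+2$. Hence $\sum \chi(\zeta) = 2g$. If $\deg\zeta = 0$,
  then $\chi(\zeta) = 2g$. If $\deg\zeta = 1$, then $m(\zeta)$ is the weight of
  the edge of~$T$ pointing to~$\zeta$. This weight is at least~$2$, since
  otherwise we could remove $\zeta$ from~$T$. So $\chi(\zeta) \ge 0$ in all
  cases, with equality only if $\deg\zeta = 2$ and $m(\zeta) = 0$. There are
  thus at most $2g$ nodes, and they cut~$T$ into at most $2g-1$ paths. This
  proves (1) and~(2).

  In~(3), the edges leaving~$T$ at $[x/\varpi^j]$, for $0 < j < n$, lie in
  $\{v(x) = j\}$. Since $m = 0$ at this vertex, every branch point
  contributes~$1$ to the weight of one of the two edges of~$T$ starting there.
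  So it satisfies $v(x) \ge j+1$ or $v(x) \le j-1$. Letting $j$ vary, we find
  no branch point with $0 < v(x) < n$. Finally, continue the chain beyond
  $[x/\varpi^n]$, if necessary, until it reaches a leaf of~$T$. The last edge
  lies in $\{v(x) > 0\}$ and has weight at least~$2$, so $s \ge 2$. By symmetry,
  $2g+2-s \ge 2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Disks and annuli on the curve} \label{S:cover}

We lift the subsets of~$\PP^1$ found above to~$C$ by taking a square root.

\begin{lemma} \label{L:lift}
  Let $R$ be $\{v(x) > 0\}$ or $\{0 < v(x) < n\}$, and assume that $R$ contains
  no branch point with $x \neq 0$. Let $s$ be the number of branch points with
  $v(x) > 0$. Then $f = c x^s h^2$ on~$R$, where $c \in k^\times$,
  $v(c) = v_0(f)$, and $h \approx 1$ has coefficients in~$k$.
  \begin{enumerate}[\upshape (1)]\addtolength{\itemsep}{1mm}
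    \item If $s$ is even and $\pi^{-1}(R)$ has a $k$-point, then $[x]$ is even
          and $\pi^{-1}(R)$ consists of two disks or two annuli in~$C$, each
          with parameter $z = x$.
    \item If $s$ is odd, then $z = y/(x^{(s-1)/2} h)$ satisfies $z^2 = cx$ and
          identifies $\pi^{-1}(R)$, over~$k$, with
          \[ \bigl\{v(z) > \tfrac12 v(c)\bigr\} \qquad\text{or}\qquad
             \bigl\{\tfrac12 v(c) < v(z) < \tfrac12 (v(c)+n)\bigr\},
             \quad\text{respectively.} \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  By~(N2), $s$ is the only dominant exponent of~$f$ on~$R$. Let $c x^s$ be the
  corresponding term and put $h = (f/(cx^s))^{1/2}$. Letting $t \to 0$ gives
  $v(c) = v_0(f)$. In~(1), the existence of a $k$-point forces $c$ to be a
  square in~$k$, and the two sheets are $y = \pm\sqrt{c}\,x^{s/2} h$. In~(2),
  the inverse map is given by $x = z^2/c$ and $y = z x^{(s-1)/2} h(x)$.
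\end{proof}

\begin{proposition} \label{P:cover}
  The set $C(k)$ is covered by the following disks and annuli in~$C$.
  \begin{enumerate}[\upshape (1)]\addtolength{\itemsep}{1mm}
    \item At most $4gq$ pairwise disjoint disks, each lying above an edge that
          leaves~$T$.
    \item For each chain, with $s$ as in Proposition~\ref{P:tree}, at most two
          annuli if $s$ is even and at most one if $s$ is odd.
  \end{enumerate}
  For each of these annuli there are a function $H \approx 1$ and a basis
  $\omega_0, \ldots, \omega_{g-1}$ of~$\Omega$ such that on the annulus
  \begin{equation} \label{E:basis}
    \omega_j = z^{j+1-s/2} H\,\frac{dz}{z} \quad \text{\upshape ($s$ even)},
    \qquad
    \omega_j = z^{2j+2-s} H\,\frac{dz}{z} \quad \text{\upshape ($s$ odd)}.
  \end{equation}
\end{proposition}

\begin{proof}
  By Proposition~\ref{P:tree}, $\PP^1(k)$ is covered by the sets
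  $\{0 < v(x) < n\}$ attached to the chains and by the edges that leave~$T$ at
  nodes.

  \emph{Chains.} If $s$ is even, we apply Lemma~\ref{L:lift}(1). If $s$ is odd,
  the parity of the vertices alternates along the chain. So each of the two
  bounds for~$v(z)$ in Lemma~\ref{L:lift}(2) is an integer exactly when the
  node at that end is even. At an odd node we move the bound inward
  by~$\frac12$. The $k$-points lost in this way all have the same value
  of~$v(z)$, so they are covered by $q-1$ disks $\{v(z-a) > v(a)\}$ with
  $a \in k^\times$. Each of these lies above an edge leaving~$T$ at an interior
  vertex of the chain, and any two of them are equal or disjoint. What remains
  is empty or, after rescaling~$z$, an annulus in~$C$. In both cases,
  substituting into $x^j\,dx/y$ gives~\eqref{E:basis} up to constant factors,
  with $H = 1/h$.

  \emph{Edges leaving at a node~$\zeta$.} Let $D = \{v(x) > 0\}$ be such an
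  edge and let $w = \#(\Theta \cap D)$.
  \begin{itemize}\addtolength{\itemsep}{1mm}
    \item If $w = 0$, then by Lemma~\ref{L:lift}(1) we need at most two disks
          if $\zeta$ is even and none if $\zeta$ is odd.
    \item If $w = 1$, then the branch point is Galois invariant, so we may take
          it to be $x = 0$. By Lemma~\ref{L:lift}(2), $\pi^{-1}(D)$ is a disk
          in~$C$ if $\zeta$ is even. If $\zeta$ is odd, its $k$-points are
          covered by $q$ disjoint disks $\{v(z-a) > \frac12(v(c)+1)\}$.
    \item If $w \ge 2$, then $\sigma(D) = 1$, and all branch points in~$D$ have
          $v(x) < 1$. So the $q$ edges continuing~$D$ contain no branch point,
          and they start at a vertex of parity opposite to that of~$\zeta$. As
          in the first case, we need no disk if $\zeta$ is even and at most
          $2q$ disks if $\zeta$ is odd.
  \end{itemize}
  Thus $D$ accounts for at most $2$ disks if $\zeta$ is even and for at most
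  $qw$ disks if $\zeta$ is odd.

  \emph{The count.} The disks are pairwise disjoint, since the edges
  leaving~$T$ are. By Proposition~\ref{P:tree}(1), it remains to show that each
  node~$\zeta$ accounts for at most $2q\chi(\zeta)$ of them. An even node
  accounts for at most $2(q+1-\deg\zeta)$. This suffices, because
  $\chi(\zeta) \ge 1$, and $\chi(\zeta) = 2g$ if $\deg\zeta = 0$. An odd node,
  together with the ends of chains at it, accounts for at most $qu$ disks,
  where $u$ is $m(\zeta)$ plus the number of edges of~$T$ of odd weight starting
  at~$\zeta$. By the definition of~$m(\zeta)$, the number~$u$ is even. As
  $u \le \chi(\zeta) + 2$ and $\chi(\zeta) \ge 1$, it follows that
  $u \le 2\chi(\zeta)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Abel's theorem on disks and annuli} \label{S:Abel}

Let $Z$ be a disk or an annulus in~$C$. It has an \emph{outer end}, where
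$v(z) \to 0$, and in the case of an annulus also an \emph{inner end}, where
$v(z) \to n$. Let $\phi$ be the quotient of an analytic function on~$Z$ by a
polynomial in~$z$; rational functions on~$C$ are of this form. On a
sufficiently thin annulus at each end, $\phi$ is given by a Laurent series.
Write $\phi_{\mathrm{out}}$ and~$\phi_{\mathrm{in}}$ for the constant terms of
these series, with $\phi_{\mathrm{in}} = 0$ for a disk. Then Cauchy's formula
holds:
\begin{equation} \label{E:Cauchy}
  \sum_{P \in Z} \Res_P \Bigl(\phi\,\frac{dz}{z}\Bigr)
     = \phi_{\mathrm{out}} - \phi_{\mathrm{in}} \,.
\end{equation}
Indeed, $\phi/z$ is an analytic function plus a linear combination of terms
$(z-a)^{-j}$ with $a \in z(Z)$, and the formula is clear for each summand.

A rational function $G \neq 0$ on~$C$ has finitely many zeros and poles. Near
an end of~$Z$ it therefore has the form $c z^w h$ with $h \approx 1$. We
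call~$w$ the \emph{winding number} of~$G$ at that end; it is additive in~$G$.
By (N1) and~(N2), and with $w_{\mathrm{in}} = 0$ for a disk,
\begin{equation} \label{E:winding}
  \deg\bigl((\divi G)|_Z\bigr) = w_{\mathrm{out}} - w_{\mathrm{in}} \,.
\end{equation}

Now let $U$ be a finite disjoint union of disks and annuli in~$C$. A
\emph{primitive} of $\omega \in \Omega$ on~$U$ is a function~$\ell$ that is
analytic on each of these pieces and satisfies $d\ell = \omega$. For a divisor
$E = \sum n_P P$ supported in~$U$, we write $\ell(E) = \sum n_P \ell(P)$. The
next result is the heart of the proof.

\begin{proposition} \label{P:Abel}
  Let $\ell$ be a primitive of $\omega \in \Omega$ on~$U$. Let $G \neq 0$ be a
  rational function on~$C$ whose divisor is supported in~$U$ and whose winding
  number at every end of every piece of~$U$ is zero. Then $\ell(\divi G) = 0$.
\end{proposition}

\begin{proof}
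  We may assume that $G$ is not constant. For $F \in \C_p[G]$ put
  \[ I(F) = \sum_{P \in U} \Res_P \Bigl(\ell F\,\frac{dG}{G}\Bigr) \,, \]
  so that $I(1) = \ell(\divi G)$. For $n \ge 1$, all poles of~$G^n \omega$ lie
  in~$U$. Integration by parts and the residue theorem on~$C$ give
  \[ n I(G^n) = \sum_{P \in U} \Res_P \bigl(\ell\,d(G^n)\bigr)
              = -\sum_{P \in C(\C_p)} \Res_P (G^n \omega) = 0 \,. \]
  Hence $I(F) = I(1)$ for every polynomial~$F$ in~$G$ with constant term~$1$.

  We now find such a polynomial that is small at all ends. Number the ends
  $1, \ldots, \nu$, and let $\lambda_j$ be the valuation~$v_t$ for a fixed~$t$
  sufficiently close to the $j$th end. Since the winding numbers vanish, there
  are $c_j \in \C_p^\times$ with $\lambda_j(1 - G/c_j) > 0$. Choose the
  numbering so that $v(c_1) \ge \dots \ge v(c_\nu)$. As
  $\lambda_j(G) = v(c_j)$, we then have $\lambda_j(1 - G/c_i) \ge 0$ for
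  $i > j$. So if we take the positive integers $N_1, N_2, \ldots, N_\nu$ one
  after the other, each large enough in terms of the previous ones, then
  \[ S = \prod_{i=1}^{\nu} \Bigl(1 - \frac{G}{c_i}\Bigr)^{N_i} \]
  satisfies $\lambda_j(S) > 0$ for all~$j$. By~\eqref{E:Cauchy}, $I(S^N)$ is a
  signed sum of the constant terms of $S^N \ell z G'/G$ at the ends, where
  $G' = dG/dz$. The constant term of a Laurent series~$\phi$ has valuation at
  least~$v_t(\phi)$. Therefore $I(1) = I(S^N) \to 0$ as $N \to \infty$.
\end{proof}

\begin{corollary} \label{C:vanish}
  Let $X \subset C(k)$ be a set whose differences generate a subgroup of rank
  at most~$r$ in~$J(k)$, and let $W \subset \Omega$ be a subspace. Assume that
  either
  \begin{enumerate}[\upshape (1)]\addtolength{\itemsep}{1mm}
    \item $U$ is a finite disjoint union of disks in~$C$ and
          $\dim W \ge r+1$, or
    \item $U$ is an annulus in~$C$ and $\dim W \ge r+3$.
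  \end{enumerate}
  Then some nonzero $\omega \in W$ has a primitive on~$U$ that vanishes
  on~$X \cap U$.
\end{corollary}

\begin{proof}
  Let $M$ be the group of divisors supported on $X \cap U$ that have degree
  zero on each piece of~$U$. Let $M_1 \subset M$ consist of the principal
  divisors, and let $M_0 \subset M_1$ consist of the divisors of functions all
  of whose winding numbers vanish. By assumption, $M/M_1$ has rank at most~$r$.
  In case~(1), we have $M_0 = M_1$ by~\eqref{E:winding}. In case~(2), the two
  winding numbers agree by~\eqref{E:winding}, so $M_0$ is the kernel of a
  homomorphism $M_1 \to \Z$, and $M/M_0$ has rank at most $r+1$.

  Let $W_0 \subset W$ be the subspace of differentials that have a primitive
  on~$U$. Termwise integration preserves convergence on open disks and annuli,
  so the only obstruction is the coefficient of~$dz/z$ on an annulus. Thus
  $\dim W_0 \ge r+1$ in case~(1) and $\dim W_0 \ge r+2$ in case~(2).

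  If $\omega = d\ell \in W_0$ and $E \in M$, then $\ell(E)$ does not depend on
  the constants of integration. By Proposition~\ref{P:Abel} we obtain a linear
  map
  \[ W_0 \longrightarrow \Hom(M/M_0, \C_p), \qquad
     d\ell \longmapsto \bigl(E \mapsto \ell(E)\bigr) \,. \]
  The target has smaller dimension than the source. A primitive of a nonzero
  element of the kernel takes a single value on the points of~$X$ in each piece
  of~$U$, and we subtract these values.
\end{proof}

\begin{remark}
  This section applies to any smooth projective curve and any prime~$p$. The
  two extra dimensions in case~(2), one for the residue and one for the winding
  number, are the reason for the hypothesis $r \le g-3$. They take the place of
  the two linear conditions that arise from~\cite[Proposition~7.3]{Stoll}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

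\section{Counting the points in a subgroup of small rank} \label{S:main}

For an integer $n \ge 0$, define
\[ \beta(n) = \max\bigl(\{0\} \cup \{i \in \Z_{\ge 1} : i - v(i) \le n\}\bigr) \,. \]
This is finite, since $v(i) \le e \log_p i$. The function~$\beta$ is
nondecreasing and depends only on $p$ and~$e$. From $p^a \ge 1 + a(p-1)$ we get
$v(i) \le e(i-1)/(p-1)$. If $p > e+1$ and $\mu = (p-1)/(p-e-1)$, this says that
$i - v(i) \ge 1 + (i-1)/\mu$, and so
\begin{equation} \label{E:beta}
  \beta(0) = 0 \qquad\text{and}\qquad
  \beta(n) \le 1 + \mu(n-1) \quad\text{for $n \ge 1$.}
\end{equation}

\begin{lemma} \label{L:zeros}
  Let $\ell$ be a nonconstant analytic function on $D_0$ or~$A_n$, and let
  $n_1, n_2 \ge 0$ be integers such that the dominant exponents of~$z\ell'$, at
  every~$t$, lie in $[-n_1, n_2]$. Then $\ell$ has at most $\beta(n_2)$ zeros
  in $D_0 \cap k$, or at most $\beta(n_1) + \beta(n_2)$ zeros in $A_n \cap k$,
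  respectively.
\end{lemma}

\begin{proof}
  Since $A_1 \cap k$ is empty, we may assume that $n \ge 2$ in the case of an
  annulus. Write $\ell = \sum b_i z^i$. Some $j \le n_2$ is dominant
  for~$z\ell'$ at arbitrarily small~$t$. Then $j b_j \neq 0$, and
  $v(j b_j) \le v(i b_i)$ for all~$i$. If $i \ge 1$ is dominant for~$\ell$ at
  $t = 1$, then
  \[ i - j \le v(b_j) - v(b_i) \le v(i) - v(j) \le v(i) \,, \]
  and hence $i \le \beta(n_2)$. On~$A_n$, the substitution
  $z \mapsto \varpi^n/z$ shows likewise that the dominant exponents of~$\ell$ at
  $t = n-1$ are at least $-\beta(n_1)$. Both claims now follow from~(N2).
\end{proof}

We can now prove the main theorem.

\begin{theorem} \label{T:local}
  Let $p$ be odd, let $k/\Q_p$ be a finite extension with ramification
  index~$e$ and residue field of size~$q$, and let $0 \le r \le g-3$. Consider a
  hyperelliptic curve $C \colon y^2 = f(x)$ of genus~$g$ over~$k$ with
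  Jacobian~$J$, a point $P_0 \in C(k)$ and a subgroup $\Gamma \subset J(k)$ of
  rank~$r$. Then the set $X = \{P \in C(k) : [P-P_0] \in \Gamma\}$ satisfies
  \begin{equation} \label{E:general}
    \#X \le 4g(q+2)\,\beta(2r+3) \,.
  \end{equation}
  If $p > e+1$, then
  \begin{equation} \label{E:explicit}
    \#X \le 4g\bigl(q + 1 + \mu(r+1)\bigr) - 2(\mu+1) \,,
  \end{equation}
  and the right hand side is smaller than~\eqref{E:Stoll}.
\end{theorem}

\begin{proof}
  We use the covering of Proposition~\ref{P:cover}. The estimates involving~$\mu$
  below assume that $p > e+1$ and follow from~\eqref{E:beta}.

  \emph{The disks.} Take a coordinate~$x$ with $[x] \in T$ and a unit
  $\xi \in \C_p$ whose reduction is not in the residue field of~$k$. No edge
  leaving~$T$ contains the point $x = \xi$, so none of our disks meets the fiber
  above it. Apply Corollary~\ref{C:vanish}(1) to the union of the disks and to
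  \[ W = \Bigl\{(x-\xi)^{g-1-r} u(x)\,\frac{dx}{y} :
                u \in \C_p[x],\ \deg u \le r\Bigr\} \,. \]
  The resulting differential~$\omega$ has $2g-2$ zeros, at least $2(g-1-r)$ of
  which lie above~$\xi$. So if $\nu_Z$ denotes the number of its zeros in the
  disk~$Z$, then $\sum_Z \nu_Z \le 2r$. Let $\ell$ be the primitive that
  vanishes on~$X$. By~(N2), the dominant exponents of~$z\ell'$ on~$Z$ are at
  most $\nu_Z + 1$, so $\#(X \cap Z) \le \beta(\nu_Z + 1)$ by
  Lemma~\ref{L:zeros}. The number of points of~$X$ in the disks is therefore at
  most $4gq\,\beta(2r+1)$, and also at most
  \[ \sum_Z (1 + \mu\nu_Z) \le 4gq + 2\mu r \,. \]

  \emph{The annuli.} Let $Z$ be one of the annuli. Since $2 \le s \le 2g$, the
  exponent of~$z$ in~\eqref{E:basis} is $\le 0$ for $j = 0$ and $\ge 0$ for
  $j = g-1$. As $r+3 \le g$, we can choose $r+3$ consecutive~$\omega_j$ whose
  exponents run from $-n_1 \le 0$ to $n_2 \ge 0$. Let $W$ be their span.
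  Corollary~\ref{C:vanish}(2) gives a nonconstant~$\ell$ that vanishes on
  $X \cap Z$, and $z\ell'$ is the product of~$H \approx 1$ and a Laurent
  polynomial with exponents in $[-n_1, n_2]$. By Lemma~\ref{L:zeros},
  \[ \#(X \cap Z) \le \beta(n_1) + \beta(n_2) \,. \]
  If $s$ is even, then $n_1 + n_2 = r+2$, and this is at most
  $\max\{1 + \mu(r+1),\ 2 + \mu r\} = 1 + \mu(r+1)$. If $s$ is odd, then $n_1$
  and~$n_2$ are odd with sum $2r+4$, and it is at most $2 + 2\mu(r+1)$. In
  either case, the number of points of~$X$ in the annuli belonging to one chain
  is at most $4\beta(2r+3)$, and also at most $2 + 2\mu(r+1)$.

  There are at most $2g-1$ chains. Adding up gives~\eqref{E:general}, and for
  $p > e+1$ it gives
  \[ \#X \le 4gq + 2\mu r + (2g-1)\bigl(2 + 2\mu(r+1)\bigr) \,, \]
  which is~\eqref{E:explicit}. Finally, the maximum in~\eqref{E:Stoll} is at
  least $3q - 4\mu$. So \eqref{E:Stoll} exceeds our bound by at least
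  \[ (g-2)(q-2) - 4 + \mu(4g - 4r - 10) \ge q + 2\mu - 6 \,. \]
  This is positive, because either $q \ge 5$ and $\mu > 1$, or else $q = p = 3$,
  $e = 1$ and $\mu = 2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Application to rational points} \label{S:ratpts}

The global statement~\cite[Theorem~9.1]{Stoll} follows by passing to a
completion, as it does there.

\begin{theorem} \label{T:global}
  Let $C$ be a hyperelliptic curve of genus~$g$ over a number field~$K$ of
  degree at most~$d$, and assume that $J(K)$ has rank $r \le g-3$. Then $\#C(K)$
  is bounded in terms of $d$, $g$ and~$r$. For $K = \Q$ we have
  \[ \#C(\Q) \le 8rg + 24g - 6 \,. \]
\end{theorem}

\begin{proof}
  We may assume that there is a point $P_0 \in C(K)$; then $C$ has an equation
  $y^2 = f(x)$ over~$K$. Let $k$ be the completion of~$K$ at a place above~$3$,
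  and apply Theorem~\ref{T:local} with $\Gamma = J(K)$. Since $e \le d$ and
  $q \le 3^d$, the first claim follows from~\eqref{E:general}. For $K = \Q$ we
  use~\eqref{E:explicit} with $q = 3$ and $\mu = 2$.
\end{proof}

For comparison, Stoll's bounds over~$\Q$, which are the values
of~\eqref{E:Stoll} for $k = \Q_3$, are $33g - 32$ when $r = 0$ and
$8rg + 33g - 34$ when $r \ge 1$. Taking for~$\Gamma$ the torsion subgroup
of~$J(\Q_3)$, we also obtain a statement with no hypothesis on the rank.

\begin{corollary}
  On a hyperelliptic curve of genus $g \ge 3$ over~$\Q$, a set of rational
  points whose differences are all torsion has at most $24g - 6$ elements.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
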